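\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\newtheorem{property}{Property}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Vt}{V_{\mathrm{tan}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Convergence of Flat Shell Elements with Drilling Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Limit models, spurious mechanisms, and a sharp criterion}
\maketitle

\paragraph*{Abstract.}
We determine which shell model is approximated by the classical flat shell triangle, which combines a linear membrane with a linear Reissner--Mindlin plate and has six unknowns per node. Unless the midsurface is planar or spherical, the method converges to the correct solution for all loads if and only if the parameter $\eta$ that ties the drilling rotation to the in-plane rotation tends to infinity. For a thickness parameter $t$, the remaining relative error in the compliance is of exact order $t^2/(t^2+\eta)$, on every quasi-uniform mesh sequence. With the customary fictitious drilling stiffness, the method approximates a shell that has no twisting stiffness in the principal directions. On a free shell without umbilics this model has a mechanism exactly if the surface is isothermic. Exactly solved folded plates converge to a third model, whose bending energy only sees the trace of the bending strain.

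\paragraph*{Keywords.}
flat shell elements; drilling rotation; Reissner--Mindlin plate; geometric errors; Korn inequality; isothermic surfaces; Raasch challenge

\section{Introduction}
We consider a linearly elastic, shear-deformable shell with a smooth midsurface $\G\subset\R^3$ and thickness $\sqrt{12}\,t$, where $0<t\le1$:

\begin{problem}\label{prob:shell}
Given a load $\ell$, find a displacement $u$ and a tangential rotation field $\varphi$ that minimize $a_\infty(u,\varphi)-2\ell(u,\varphi)$, where
\begin{equation}
a_\infty(u,\varphi):=t^{-2}\big(\norm{\eps}_M^2+k\norm{\sigma}^2\big)+\norm{\rho}_M^2 .
\end{equation}
\end{problem}

The membrane strain $\eps$, the shear strain $\sigma$ and the bending strain $\rho$ of Budiansky--Sanders type \cite{BS} are defined in Section~\ref{sec:cont}. The energy agrees with that of Naghdi up to a factor $1+O(t)$.

A long-standing engineering approach replaces $\G$ by an inscribed polyhedron of mesh size $h$ and puts a membrane and a plate element on each facet. The facets share a displacement vector and a rotation vector at each vertex. No normals or curvatures of $\G$ are needed. Since a plate does not resist the \emph{drilling} rotation about its normal, one adds an artificial stiffness. The fictitious stiffness of Zienkiewicz, Parekh and King \cite{ZPK} penalizes differences of the drilling rotations within a facet, with a parameter $\alpha$. Kanok-Nukulchai \cite{KN} and Hughes and Brezzi \cite{HB} penalize the difference between the drilling rotation and the in-plane rotation, with a parameter $\eta$.

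Whether flat elements converge on a curved shell, and to which model, is a classical question, see \cite[Ch.~8]{Ciarlet} and \cite[Ch.~6]{CB}. The analyses of Johnson \cite{Johnson} and of Bernadou, Ducatel and Trouv\'e, see \cite{BT,Bernadou}, concern Kirchhoff plates, and on general surfaces they use correction terms that depend on the curvature. Chapelle and Bathe \cite{CB} identified the model behind elements that carry nodal directors. Tamba\v{c}a and Tutek \cite{TT} proved continuous dependence on the surface for a different, six-parameter model, whose energy controls all derivatives of the rotation vector.

For shear-deformable flat elements the evidence is computational. Knight \cite{Knight} observed that elements with shear flexibility can fail to converge on a curved hook, a test known as the Raasch challenge. MacNeal et al.\ \cite{MWHH} traced this to the transfer of twisting moments between facets and proposed the use of shell normals. We know of no theorem that identifies the limit of such flat elements or decides when it is correct.

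We answer both questions for three-node elements. Up to a relative error $O(t^2/(\alpha+\eta))$ in the compliance, the limit is a shell whose twisting stiffness in the principal directions is multiplied by
\begin{equation}\label{eq:factor}
\frac{\eta}{\eta+\frac12t^2(k_1-k_2)^2},
\end{equation}
where $k_1,k_2$ are the principal curvatures, see Theorem~\ref{thm:limit}. This yields matching upper and lower error bounds and a necessary and sufficient condition for convergence, see Theorem~\ref{thm:defect}. For $\eta=0$, stability is lost on free isothermic shells, which include cylinders, cones, quadrics and surfaces of revolution, see Theorem~\ref{thm:iso}. Solving the plate equations exactly on each facet does not help. Theorem~\ref{thm:fold} gives the limit in that case, a counterpart for shells of Babu\v{s}ka's plate paradox \cite{BP}.

We treat the rotation as a continuous $\R^3$-valued field that is projected facet by facet, and bound its geometric error through the normal component. This technique is used for surface vector Laplace and Stokes problems in \cite{HLL,HP}. Here the normal component need not tend to zero, and it changes the limit. The degenerate Korn inequalities that this requires are proved in Section~\ref{sec:stab}, and the geometric errors are estimated in Section~\ref{sec:geo}.

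All limits are taken as $h\to0$ with $t$ fixed. The constants in the limiting bounds are independent of $t$, but we make no claim about locking on coarse meshes.

\section{Discretization of the Shell Problem}

\subsection{Variational Form of the Continuous Problem}\label{sec:cont}
Let $\Omega\subset\R^2$ be a bounded, simply connected Lipschitz polygon, let $X$ be a smooth embedding of a neighborhood of $\bar\Omega$ into $\R^3$, and set $\G=X(\Omega)$. We identify functions on $\Omega$ and on $\G$. Let $n$ be the unit normal, $P=I-n\otimes n$, and $Jv=n\times v$. We write $D$ for the componentwise surface derivative and $\nabla_\G$ for the covariant derivative, which commutes with $J$.

With the Weingarten map $W=-Dn$ and its traceless part $W^\circ$ we define
\[
S:=\sym(JW)=JW^\circ .
\]
In a principal frame $S$ has zero diagonal, and $|S|^2=\frac12(k_1-k_2)^2$. We call $\G$ \emph{umbilic-free} if $S\neq0$ everywhere on $\bar\G$. The field $S$ vanishes identically only if $\G$ lies in a plane or a sphere.

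A displacement $u$ and a rotation $\theta$ in $H^1(\G)^3$ have the strains
\begin{equation}\label{eq:strains}
\begin{aligned}
\eps&=\sym(PDu), & \sigma&=(Du)^{\mathrm t}n-J\theta, & \kappa&=\sym(JD\theta),\\
\omega&=\tfrac12Du:J, & \delta&=\theta\cdot n-\omega, & \zeta&=(D\theta)^{\mathrm t}n .
\end{aligned}
\end{equation}
Thus $PDu=\eps+\omega J$, and $\omega$ is the in-plane rotation. Writing $\varphi=P\theta$ and $r=\theta\cdot n$, we have $PD\theta=\nabla_\G\varphi-rW$ and hence
\begin{equation}\label{eq:kappa}
\kappa=\sym\nabla_\G(J\varphi)-rS=\rho-\delta S,
\qquad \rho:=\sym\nabla_\G(J\varphi)-\omega S .
\end{equation}
The strains $\eps,\sigma,\rho$ depend only on $\Pi(u,\theta):=(u,P\theta)$. All of $\eps,\sigma,\kappa,\delta,\zeta,\rho$ vanish on the rigid motions $(u,\theta)=(c+d\times X,d)$, $c,d\in\R^3$.

We denote the $L^2$-norm by $\norm{\cdot}$ and set $\norm{A}_M^2=\norm{A}^2+\gamma\norm{\tr A}^2$. Here $\gamma=\nu/(1-\nu)\geq0$ with Poisson's ratio $\nu$, and $k>0$ is the shear constant. A quadratic form and its bilinear form share one symbol.

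The clamped boundary $\G_D$ is the image of a possibly empty union of closed sides of $\Omega$. Let
\[
V=\{(u,\theta)\in H^1(\G)^3\times H^1(\G)^3\mid u=\theta=0\text{ on }\G_D\},\qquad \Vt=\Pi V .
\]
If $\G_D=\emptyset$, we call the shell \emph{free} and require in $V$ that $u$ is $L^2$-orthogonal to all rigid displacements. Smooth fields that vanish near $\G_D$ are dense in $\Vt$. Problem~\ref{prob:shell} is posed on $\Vt$, and a \emph{load} is an element $\ell\in\Vt'$.

\begin{remark}
Naghdi's bending strain for the director variation $-J\varphi$ is
\[
\sym(-\nabla_\G(J\varphi)-WDu)=-\rho-\sym(W\eps).
\]
Since $\norm\eps\le t\,a_\infty^{1/2}$, the two energies differ by a factor $1+O(t)$.
\end{remark}

\subsection{Construction of Flat Shell Elements}
We fix a shape-regular, quasi-uniform sequence of conforming triangulations of $\Omega$ with $h\to0$. Let $X_h$ be the piecewise linear interpolant of $X$ and $\G_h=X_h(\Omega)$. Functions are transferred to $\G_h$ by $X_h$. On each facet we define $n_h,P_h,J_h,D_h$ as above, and the strains $\eps_h,\sigma_h,\kappa_h,\omega_h,\delta_h,\zeta_h$ by \eqref{eq:strains} with these quantities. Their norms are taken on $\G_h$. Up to the sign of $\kappa_h$, the first three are the usual strains of a flat membrane and a Reissner--Mindlin plate.

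Let $V_h\subset V$ consist of the continuous piecewise linear pairs. The plate element may use a reduced shear strain $R_h\sigma_h$.

\begin{property}[Shear reduction]\label{prop:R}
On each facet, $R_h$ is a linear map on the affine tangential fields. It preserves constants and is bounded in $L^2$, uniformly over all facets and meshes.
\end{property}

\begin{example}
Property~\ref{prop:R} holds for the identity, for the mean value, and for the shear interpolations of the MITC3 and DSG3 triangles \cite{LB,BBR}.
\end{example}

The fictitious stiffness is
\[
d_h(\theta)=\sum_T|T|\sum_{i=1}^3(r_{T,i}-\bar r_T)^2,
\]
where $r_{T,i}$ are the vertex values of $\theta\cdot n_h$ on the facet $T$ and $\bar r_T$ is their mean. On $V_h$ the function $\omega_h$ is piecewise constant, so $\zeta_h$ is the facetwise gradient of both $\theta\cdot n_h$ and $\delta_h$. Scaling gives
\begin{equation}\label{eq:dh}
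d_h(\theta)\simeq h^2\norm{\zeta_h}^2\lesssim\norm{\delta_h}^2\qquad\text{on }V_h .
\end{equation}

\begin{problem}\label{prob:disc}
Given $\alpha_h,\eta_h\ge0$, find $U_h\in V_h$ with $a_h(U_h,U)=\ell(\Pi U)$ for all $U\in V_h$, where
\begin{equation}
a_h(U):=t^{-2}\big(\norm{\eps_h}_M^2+k\norm{R_h\sigma_h}^2+\alpha_hd_h(\theta)+\eta_h\norm{\delta_h}^2\big)+\norm{\kappa_h}_M^2 .
\end{equation}
\end{problem}

\begin{property}[Drilling parameters]\label{prop:par}
As $h\to0$, we have $\alpha_h\to\alpha\in[0,\infty]$, $\eta_h\to\eta\in[0,\infty]$, and $(\alpha_h+\eta_h)h^2\to0$.
\end{property}

Both properties are assumed throughout. The classical elements have constant parameters. The last condition makes the drilling terms vanish in the limit on interpolants of smooth fields with $\delta=0$.

Constants $c,C$ and those hidden in $\lesssim$ and $\simeq$ depend only on $X$, $\G_D$, the material, the mesh regularity and the bound in Property~\ref{prop:R}. Constants $C_*$, the symbol $\lesssim_*$ and terms $o(1)$ may also depend on $t$ and on the parameter sequences. The mesh size is always assumed to be small enough.

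\subsection{A Family of Softened Shell Models}

\begin{definition}[Limit energies and compliances]
For $\lambda\in[0,\infty]$ and $Z\in\Vt$ we set
\begin{equation}\label{eq:alam}
a_\lambda(Z):=a_\infty(Z)-\int_\G\frac{(\rho:S)^2}{|S|^2+\lambda},
\end{equation}
where the integrand is zero if $S=0$ or $\lambda=\infty$. The \textbf{compliances} of a load are
\[
\CC_\lambda(\ell):=\sup_{Z\in\Vt}\big(2\ell(Z)-a_\lambda(Z)\big),\qquad
\CC_h(\ell):=\sup_{U\in V_h}\big(2\ell(\Pi U)-a_h(U)\big).
\]
\end{definition}

Compliances take values in $[0,\infty]$. They are also the suprema of $\ell^2$ divided by the energy, and they equal the work of the load on the solution whenever a solution exists. Since $\tr S=0$, pointwise minimization shows for $\lambda<\infty$ that
\begin{equation}\label{eq:inf}
a_\lambda(Z)=\inf_{s\in L^2(\G)}\Big[t^{-2}\big(\norm{\eps}_M^2+k\norm{\sigma}^2\big)+\norm{\rho-sS}_M^2+\lambda\norm s^2\Big].
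\end{equation}
The infimum is attained if $\lambda>0$ or if $\G$ is umbilic-free. For $\lambda=\eta/t^2$, formula \eqref{eq:alam} multiplies the twisting term $2\rho_{12}^2$ in a principal frame by \eqref{eq:factor}.

\section{Stability Analysis of the Limit Models}\label{sec:stab}
The energy $a_0$ does not control the twist, so the usual Korn inequality for shells is not available. We first prove a substitute up to a compact term and then determine the kernel.

\subsection{Inequalities of Korn Type}
We use two classical results on Lipschitz domains. Korn's second inequality, applied to covariant components, gives
\begin{equation}\label{eq:korn}
\norm v_{H^1}\lesssim\norm{\sym\nabla_\G v}+\norm v
\end{equation}
for tangential fields $v$. The inequality of Ne\v{c}as, see \cite[Sec.~2]{AG}, states for integers $m$ that
\begin{equation}\label{eq:necas}
\norm q_{H^m}\lesssim\norm q_{H^{m-1}}+\norm{\nabla_\G q}_{H^{m-1}} .
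\end{equation}

\begin{lemma}[Degenerate Korn inequalities]\label{lem:korn}
Let $(u,\varphi)\in\Vt$ and $s\in L^2(\G)$. Set $r=\omega+s$, $\kappa=\rho-sS$ and $N=\norm\eps+\norm\sigma+\norm\kappa+\norm u$. Then
\begin{align}
\norm\varphi_{H^1}&\lesssim\norm\kappa+\norm\varphi+\norm r,\label{eq:k1}\\
\norm u_{H^1}+\norm\varphi+\norm r&\lesssim N+\norm s.\label{eq:k2}
\end{align}
If $\G$ is umbilic-free, then also
\begin{equation}\label{eq:k3}
\norm u_{H^1}+\norm\varphi+\norm r_{H^{-1}}\lesssim N .
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{eq:k1} is \eqref{eq:korn} for $J\varphi$, combined with \eqref{eq:kappa}. For the other two we write $u=v+wn$ with $v$ tangential. Then
\begin{equation}\label{eq:split}
\eps=\sym\nabla_\G v-wW,\qquad\omega=\tfrac12\nabla_\G v:J,\qquad J\varphi=\nabla_\G w+Wv-\sigma .
\end{equation}
By \eqref{eq:korn} we have $\norm v_{H^1}+\norm\omega\lesssim N$. Inserting the last identity into \eqref{eq:kappa} yields
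\begin{equation}\label{eq:hess}
\norm{\nabla_\G^2w-rS}_{H^{-1}}=\norm{\kappa+\sym\nabla_\G(\sigma-Wv)}_{H^{-1}}\lesssim N .
\end{equation}
As $\norm r\lesssim N+\norm s$, inequality \eqref{eq:necas} with $m=0$ gives $\norm{\nabla_\G w}\lesssim N+\norm s$. Together with \eqref{eq:split} this proves \eqref{eq:k2}.

Now let $\G$ be umbilic-free. Since $\Omega$ is simply connected, there is a smooth principal frame on $\bar\G$. Let $\partial_1,\partial_2$ be the derivatives along it. The diagonal of $S$ vanishes, so \eqref{eq:hess} gives $\norm{\partial_i\partial_iw}_{H^{-1}}\lesssim N$ for $i=1,2$.

Put $q=\partial_1\partial_2w$. Up to derivatives of $w$ of order at most two with smooth coefficients, $\partial_1q$ equals $\partial_2(\partial_1\partial_1w)$ and $\partial_2q$ equals $\partial_1(\partial_2\partial_2w)$. Hence $\norm q_{H^{-2}}+\norm{\nabla_\G q}_{H^{-2}}\lesssim N$. Using \eqref{eq:necas} with $m=-1$ and then with $m=0$, we obtain
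\[
\norm{\nabla_\G^2w}_{H^{-1}}+\norm{\nabla_\G w}\lesssim N.
\]
Now \eqref{eq:split} bounds $\varphi$, and \eqref{eq:hess} bounds $r=(rS):S/|S|^2$ in $H^{-1}$.
\end{proof}

\subsection{Mechanisms and Coercivity}
An umbilic-free surface is \emph{isothermic} if it has conformal curvature line coordinates near every point. It is classical that these are the surfaces that locally admit a nontrivial infinitesimal bending preserving the mean curvature, see \cite{CGS,LP}. We need this fact for distributions and include a proof.

\begin{lemma}[Mechanisms]\label{lem:mech}
Let $u\in H^1(\G)^3$ and a tangential $\varphi\in L^2(\G)^3$ satisfy $\eps=\sigma=0$. Set $\psi=\varphi+\omega n$.
\begin{enumerate}
\item[(a)] We have $du=\psi\times dX$. The distribution $A=D\psi$ is tangential and traceless, and $\rho=JA$. In particular, $\rho=0$ only for rigid motions.
\item[(b)] Let $\G$ be umbilic-free and $\rho=sS$ for a distribution $s$. Then $u,\psi,s$ are smooth on $\bar\G$ and $D\psi=sW^\circ$. Moreover, $s$ vanishes everywhere or nowhere on $\bar\G$. A solution with $s\ne0$ exists if and only if $\G$ is isothermic.
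\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a tangent vector $e$ we have $Du\,e=\omega Je+(J\varphi\cdot e)n=\psi\times e$. Since $du$ is closed, $(Ae_1)\times e_2=(Ae_2)\times e_1$ in an orthonormal frame with $e_2=Je_1$. The tangential part of this identity gives $A^{\mathrm t}n=0$, and the normal part gives $\tr A=0$. Therefore $JA$ is symmetric. By \eqref{eq:kappa} with $\theta=\psi$, it equals $\rho$.

(b) By (a), $A=sW^\circ$. Take local curvature line coordinates $(x,y)$, with $X_x$ belonging to $k_1$, and let the metric be $g_1\,dx^2+g_2\,dy^2$. With $\mu=s(k_1-k_2)/2$ we get
\[
d\psi=\mu\,(X_x\,dx-X_y\,dy).
\]
In these coordinates $2X_{xy}=(\log g_1)_yX_x+(\log g_2)_xX_y$. Hence the right-hand side is closed if and only if
\begin{equation}\label{eq:mu}
d\mu=-\mu\,\xi,\qquad\xi:=(\log g_2)_x\,dx+(\log g_1)_y\,dy .
\end{equation}
The form $\xi$ does not depend on the choice of curvature line coordinates and is smooth on $\bar\G$. A distribution that solves \eqref{eq:mu} is smooth by bootstrapping. Integration along curves shows that it is either zero or nowhere zero. In the second case $-\log|\mu|$ is a primitive of $\xi$, so $\mu$ is smooth and nonzero up to the boundary.

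Thus \eqref{eq:mu} has a nonzero solution exactly if $d\xi=0$, that is, if $(\log(g_1/g_2))_{xy}=0$. This means that $g_1=g_2$ can be achieved by reparametrizing $x$ and $y$ separately. Conversely, given such a $\mu$, we integrate to find $\psi$. The form $\psi\times dX$ is closed by the computation in (a), and a second integration gives $u$.
\end{proof}

\begin{definition}[Admissibility]
We call $\lambda$ \textbf{admissible} in each of the following cases:
\begin{itemize}
\item $\lambda\in(0,\infty]$;
\item $\lambda=0$, $\G$ is umbilic-free, and $\G_D\ne\emptyset$;
\item $\lambda=0$, and $\G$ is umbilic-free and not isothermic.
\end{itemize}
\end{definition}

\begin{lemma}[Coercivity]\label{lem:coer}
If $\lambda$ is admissible, then $\norm u_{H^1}+\norm\varphi\le C(t,\lambda)\,a_\lambda(u,\varphi)^{1/2}$ on $\Vt$. For $\lambda>0$ the same bound holds for $\norm\varphi_{H^1}$.
\end{lemma}

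\begin{proof}
We apply Lemma~\ref{lem:korn} with the minimizer $s$ of \eqref{eq:inf}, or with $s=0$ if $\lambda=\infty$. This proves the estimates with an additional term $\norm u$ on the right.

If this term cannot be removed, there are $Z_j=(u_j,\varphi_j)$ with $\norm{u_j}=1$ and $a_\lambda(Z_j)\to0$. A subsequence converges weakly in $H^1\times L^2$ to $(u,\varphi)$ with $\norm u=1$ and $\eps=\sigma=0$. The limit satisfies $\rho=0$ if $\lambda>0$, and $\rho=sS$ for a distribution $s$ if $\lambda=0$. For a free shell, $u$ is rigid by Lemma~\ref{lem:mech}, and hence zero. This is a contradiction.

Let $\G_D\neq\emptyset$, with unit tangent $\tau$. By Lemma~\ref{lem:mech} the limit is smooth on $\bar\G$, and $u=0$ on $\G_D$ implies $\psi\times\tau=0$ there. Furthermore, $\dv_\G(J\varphi_j)=\tr\rho(Z_j)\to0$ in $L^2$. Hence $J\varphi_j$ converges weakly in $H(\dv)$, and its zero normal trace on $\G_D$ passes to the limit. This gives $\psi\cdot\tau=0$, so $\psi=0$ on $\G_D$.

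If $\lambda=0$, differentiation along $\G_D$ gives $sW^\circ\tau=0$, and therefore $s\equiv0$. In all cases $\psi$ is constant. Thus $\psi=0$ and $u=0$, again a contradiction.
\end{proof}

For admissible $\lambda$ and $\CC_\lambda(\ell)<\infty$, we denote by $Z_\lambda$ the Riesz representative of $\ell$ in the completion of $\Vt$ with respect to $a_\lambda$. By Lemma~\ref{lem:coer} it exists for all square integrable forces and couples. If $\lambda>0$, it exists for every load and lies in $\Vt$. In particular, $Z_\infty$ solves Problem~\ref{prob:shell}.

\section{Geometric Errors}\label{sec:geo}
From now on $\lambda:=\eta/t^2$. Since $|\nabla X-\nabla X_h|\lesssim h$, the area elements of $\G$ and $\G_h$ differ by a factor $1+O(h)$. Moreover, $|n-n_h|\lesssim h$ and $|Dv-D_hv|\lesssim h|Dv|$. For every $(u,\theta)\in V$ we thus have pointwise
\begin{equation}\label{eq:point}
\begin{aligned}
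|\eps-\eps_h|&\lesssim h|Du|,\qquad |\sigma-\sigma_h|+|\delta-\delta_h|\lesssim h(|Du|+|\theta|),\\
|\kappa-\kappa_h|+|\zeta-\zeta_h|&\lesssim h|D\theta| .
\end{aligned}
\end{equation}

\begin{lemma}[Interpolation]\label{lem:interp}
For every $U\in V$ with components in $H^2(\G)$ there are $U_h^I=(u_h^I,\theta_h^I)\in V_h$ with $\norm{U-U^I_h}_{H^1}=O(h)$ and $d_h(\theta^I_h)=O(h^2)$. The strains $\eps_h,R_h\sigma_h,\kappa_h,\delta_h$ of $U_h^I$ differ from the strains $\eps,\sigma,\kappa,\delta$ of $U$ by $O(h)$ in $L^2$.
\end{lemma}

\begin{proof}
We take the nodal interpolant and use \eqref{eq:point} and \eqref{eq:dh}. For the shear term, note that $(D_hu)^{\mathrm t}n_h$ is piecewise constant on $V_h$. Property~\ref{prop:R} and the Poincar\'e inequality on each facet therefore give
\begin{equation}\label{eq:R}
\norm{\sigma_h-R_h\sigma_h}\lesssim h\norm{J_hD_h\theta}\qquad\text{on }V_h .
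\end{equation}
For a free shell we restore the orthogonality condition by subtracting $(c+d\times X_h,d)$ with $|c|+|d|=O(h^2)$. This changes none of the terms in $a_h$.
\end{proof}

For general discrete fields, $h|D\theta|$ is not small compared to the energy. The next lemma shows that only the oscillation of the drilling rotation contributes to leading order.

\begin{lemma}[Strain errors]\label{lem:strain}
For $U=(u,\theta)\in V_h$ set
\[
z=h\norm{\zeta_h},\qquad G=h\big(\norm{Du}+\norm\theta+\norm{\kappa_h}+z\big).
\]
Then
\begin{align}
\norm{\kappa-\kappa_h}+h\norm\theta_{H^1}&\lesssim z+G,\label{eq:s1}\\
\norm{\eps-\eps_h}+\norm{\sigma-R_h\sigma_h}+\norm{\delta-\delta_h}&\lesssim G.\label{eq:s2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:k1} with $s=\delta$ and by \eqref{eq:point},
\[
\norm{PD\theta}\lesssim\norm\kappa+\norm\theta\lesssim\norm{\kappa_h}+\norm\theta+h\norm{D\theta}.
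\]
Since $D\theta=PD\theta+n\otimes\zeta$, we obtain
\[
\norm{D\theta}\lesssim\norm{\kappa_h}+\norm{\zeta_h}+\norm\theta+h\norm{D\theta}.
\]
Absorbing the last term proves \eqref{eq:s1}. By \eqref{eq:R},
\[
\norm{\sigma_h-R_h\sigma_h}\lesssim h\norm{PD\theta}+h^2\norm{D\theta}\lesssim G+h(z+G)\lesssim G .
\]
The other terms in \eqref{eq:s2} are bounded by \eqref{eq:point}.
\end{proof}

\begin{lemma}[The remainder]\label{lem:rem}
Let $\lambda$ be admissible, $\alpha+\eta>0$, and $E=a_h(U)^{1/2}$. Then $G\le o(1)(E+\norm u)$ uniformly on $V_h$. If $\eta>0$, the factor $o(1)$ can be replaced by $C_*h$.
\end{lemma}

\begin{proof}
By \eqref{eq:dh} we have $z\lesssim_*E$. Lemma~\ref{lem:strain} gives $\norm\eps+\norm\sigma+\norm\kappa\lesssim_*E+G$.

If $\eta>0$, then also $\norm\delta\lesssim_*E+G$. Estimate \eqref{eq:k2} with $s=\delta$ yields $G\lesssim_*h(E+G+\norm u)$, and we absorb $G$.

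If $\eta=0$, then $\G$ is umbilic-free. For $r=\theta\cdot n$, estimate \eqref{eq:k3} yields
\[
\norm{Du}+\norm{P\theta}+\norm r_{H^{-1}}\lesssim_*E+G+\norm u .
\]
The embedding $H^1\subset L^2$ is compact. For each $\beta>0$ there is thus a $C_\beta$ with $\norm r\le\beta\norm r_{H^1}+C_\beta\norm r_{H^{-1}}$. By \eqref{eq:s1}, $h\norm r_{H^1}\lesssim_*E+G$. Hence
\[
G\le C_*\big(\beta+(1+C_\beta)h\big)(E+G+\norm u),
\]
with $C_*$ independent of $\beta$. We choose first $\beta$ and then $h$ small.
\end{proof}

\begin{lemma}[Comparison of energies]\label{lem:comp}
The following estimates hold uniformly for $U\in V_h$. If $\eta>0$, then
\begin{equation}\label{eq:cA}
a_\infty(\Pi U)\le\big(1+Ct^2/\eta_h+C_*h\big)\,a_h(U).
\end{equation}
If $\alpha>0$ and $\lambda<\infty$ is admissible, then
\begin{equation}\label{eq:cB}
a_\lambda(\Pi U)\le\big(1+Ct^2/\alpha_h+o(1)\big)\,a_h(U).
\end{equation}
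\end{lemma}

\begin{proof}
We abbreviate $B=t^{-2}(\norm{\eps_h}_M^2+k\norm{R_h\sigma_h}^2)$ and use the inequality
\begin{equation}\label{eq:cs}
(x+Cy)^2\le(1+C^2/\Lambda)(x^2+\Lambda y^2),\qquad\Lambda>0 .
\end{equation}

Let $\eta>0$. We have $\rho=\kappa+\delta S$, and $z\lesssim\norm{\delta_h}$ by \eqref{eq:dh}. Lemma~\ref{lem:strain} and the triangle inequality give
\begin{align*}
a_\infty(\Pi U)^{1/2}&\le(1+Ch)\Big[B+\big(\norm{\kappa_h}_M+C\norm{\delta_h}\big)^2\Big]^{1/2}+C_*G\\
&\le(1+Ch)(1+Ct^2/\eta_h)^{1/2}E+C_*h(E+\norm u).
\end{align*}
The second step uses \eqref{eq:cs} with $\Lambda=\eta_h/t^2$ and Lemma~\ref{lem:rem}. By Lemma~\ref{lem:coer}, the term with $\norm u$ can be absorbed on the left. This proves \eqref{eq:cA}.

For \eqref{eq:cB} we insert $s=\delta$ into \eqref{eq:inf}, so that $\rho-sS=\kappa$. Either $\lambda=0$, or $\lambda=(1+o(1))\eta_h/t^2$. With $z\lesssim d_h(\theta)^{1/2}$ we obtain
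\[
a_\lambda(\Pi U)^{1/2}\le(1+o(1))\Big[B+t^{-2}\eta_h\norm{\delta_h}^2+\big(\norm{\kappa_h}_M+Cd_h(\theta)^{1/2}\big)^2\Big]^{1/2}+C_*G .
\]
We apply \eqref{eq:cs} with $\Lambda=\alpha_h/t^2$ and conclude as before.
\end{proof}

\section{Convergence Analysis}

\subsection{Well-Posedness and Limit of the Discrete Problem}

\begin{theorem}\label{thm:limit}
Let $\lambda=\eta/t^2$. For every load $\ell$ we have
\begin{equation}\label{eq:lower}
\liminf_{h\to0}\CC_h(\ell)\ge\CC_\lambda(\ell).
\end{equation}
Assume in addition that $\lambda$ is admissible and that $\alpha+\eta>0$. Then Problem~\ref{prob:disc} has a unique solution $U_h$ for small $h$, and
\begin{equation}\label{eq:upper}
\limsup_{h\to0}\CC_h(\ell)\le(1+\vartheta)\,\CC_\lambda(\ell),\qquad\vartheta:=\frac{C_0t^2}{\alpha+\eta},
\end{equation}
with $C_0$ independent of $t,\alpha,\eta$ and $\ell$. If also $\vartheta\le1$ and $\CC_\lambda(\ell)<\infty$, then
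\begin{equation}\label{eq:energy}
\limsup_{h\to0}a_\lambda(\Pi U_h-Z_\lambda)\le\vartheta\,a_\lambda(Z_\lambda).
\end{equation}
\end{theorem}

\begin{proof}
Let $Z=(u,\varphi)\in\Vt$ be smooth and zero near $\G_D$, and let $s\in C_c^\infty(\G)$. If $\eta=\infty$, we take $s=0$. We apply Lemma~\ref{lem:interp} to $U=(u,\varphi+(\omega+s)n)$, for which $\delta=s$ and $\kappa=\rho-sS$.

By Property~\ref{prop:par}, $a_h(U_h^I)$ converges to the bracket in \eqref{eq:inf}, or to $a_\infty(Z)$ if $\eta=\infty$. Moreover, $\ell(\Pi U^I_h)\to\ell(Z)$. Optimizing over $s$ gives $\liminf\CC_h\ge2\ell(Z)-a_\lambda(Z)$. Density proves \eqref{eq:lower}.

Under the additional assumptions we use \eqref{eq:cA} and $a_\lambda\le a_\infty$ if $\eta\ge\alpha$, and \eqref{eq:cB} otherwise. In both cases
\begin{equation}\label{eq:both}
a_\lambda(\Pi U)\le(1+\vartheta+o(1))\,a_h(U)\qquad\text{on }V_h .
\end{equation}
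If $a_h(U)=0$, then $u=0$ by Lemma~\ref{lem:coer}. Lemma~\ref{lem:rem} then gives $G=0$ and hence $\theta=0$. Thus $a_h$ is positive definite. Estimate \eqref{eq:upper} follows from \eqref{eq:both} and the quotient form of the compliances.

Finally, $a_h(U_h)=\ell(\Pi U_h)=\CC_h$ and $a_\lambda(Z_\lambda)=\CC_\lambda$. Therefore
\begin{equation}\label{eq:id}
a_\lambda(\Pi U_h-Z_\lambda)=a_\lambda(\Pi U_h)-2\CC_h+\CC_\lambda\le\CC_\lambda-(1-\vartheta-o(1))\,\CC_h .
\end{equation}
Since $\CC_h$ is bounded, \eqref{eq:lower} implies \eqref{eq:energy}.
\end{proof}

For $\alpha+\eta=\infty$ the limit is exactly the model $a_\lambda$. For finite parameters, the order of $\vartheta$ cannot be improved, see Lemma~\ref{lem:sphere}. If $\alpha=\eta=0$, or if $\eta=0$ and $\G$ has umbilics, we only claim \eqref{eq:lower}. This suffices for the convergence criterion below.

\subsection{Error with Respect to the Shell Model}
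Lower bounds require fields with a fixed share of their energy in one bending component.

\begin{lemma}[Test fields]\label{lem:test}
Let $m\not\equiv0$ be a continuous symmetric tangential tensor field on an open set $O\subset\G$. There is a $c>0$ with the following property. For every $t\in(0,1]$ there is a smooth $Z\in\Vt$, with $\eps,\sigma,\rho$ compactly supported in $O$, such that
\[
\norm{\rho:m}^2\ge c\,a_\infty(Z)>0 .
\]
\end{lemma}

\begin{proof}
Take normal coordinates $y$ at a point $x_0$ with $m(x_0)\ne0$, and fix $0\ne\chi\in C_c^\infty(\R^2)$. For small $L$ set $w=\chi(y/L)$ and $Z=(wn,-J\nabla_\G w)$. For a free shell we subtract a rigid motion. By \eqref{eq:split},
\[
\eps=-wW,\qquad\sigma=0,\qquad\rho=\nabla_\G^2w.
\]
Hence $L^2a_\infty(Z)\lesssim1+L^4/t^2$. On the other hand,
\[
L^2\norm{\rho:m}^2\to\int_{\R^2}\big(\nabla^2\chi:m(x_0)\big)^2\qquad\text{as }L\to0 ,
\]
and the Fourier transform shows that this limit is positive. We choose $L=L_0\sqrt t$ with $L_0$ small and independent of $t$.
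\end{proof}

For $\ell\ne0$ we define the relative error $e_h(\ell):=1-\CC_\infty(\ell)/\CC_h(\ell)$. By \eqref{eq:lower} we have $\liminf e_h\ge0$, so the limit is never too stiff.

\begin{theorem}\label{thm:defect}
Assume that $\G$ lies neither in a plane nor in a sphere. There are $c,C>0$, independent of $t,\alpha,\eta$, such that
\begin{align}
\limsup_{h\to0}e_h(\ell)&\le C\,\frac{t^2}{t^2+\eta}\quad\text{for every load }\ell\ne0,\label{eq:d1}\\
\liminf_{h\to0}e_h(\ell_t)&\ge c\,\frac{t^2}{t^2+\eta}\quad\text{for some smooth load }\ell_t.\label{eq:d2}
\end{align}
The load $\ell_t$ depends neither on the meshes nor on the drilling parameters. In particular, $\Pi U_h\to Z_\infty$ in $H^1$ for all loads if and only if $\eta_h\to\infty$.
\end{theorem}

\begin{proof}
For $\eta=0$, estimate \eqref{eq:d1} follows from $e_h\le1$. For $\eta>0$, estimate \eqref{eq:cA} gives $\limsup\CC_h\le(1+Ct^2/\eta)\CC_\infty$, which implies \eqref{eq:d1}.

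Next take $Z$ from Lemma~\ref{lem:test} with $m=S$, and set $\ell_t=a_\infty(Z,\cdot)$. Integration by parts shows that $\ell_t$ consists of smooth, compactly supported forces and couples. We have $\CC_\infty(\ell_t)=a_\infty(Z)$ and $\CC_\lambda(\ell_t)\ge a_\infty(Z)^2/a_\lambda(Z)$. By \eqref{eq:lower} and \eqref{eq:alam},
\begin{equation}\label{eq:ratio}
\liminf_{h\to0}e_h(\ell_t)\ge1-\frac{a_\lambda(Z)}{a_\infty(Z)}
\ge\frac{\norm{\rho:S}^2}{(\max|S|^2+\lambda)\,a_\infty(Z)}\ge\frac c{1+\lambda}.
\end{equation}
This is \eqref{eq:d2}. If $\eta<\infty$, it excludes $\ell_t(\Pi U_h)\to\ell_t(Z_\infty)$, so the solutions do not converge to $Z_\infty$ even as distributions. If $\eta=\infty$, convergence follows from \eqref{eq:energy} with $\vartheta=0$ and Lemma~\ref{lem:coer}.
\end{proof}

Thus the fictitious stiffness alone leaves an error of order one, however thin the shell is. A fixed $\eta>0$ leaves an error of order $t^2$, which is below the $O(t)$ bound for the difference to Naghdi's model. The scaling $\eta_h=h^{-1}$, used for the normal penalty in \cite{HP}, removes the error.

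\begin{corollary}
Let $\eta_h=h^{-1}$ and $\alpha_h\lesssim h^{-1}$. Suppose that the solution $Z_\infty=(u,\varphi)$ is such that $(u,\varphi+\omega n)$ lies in $V$ and has components in $H^2(\G)$. Then, for fixed $t$,
\[
|\CC_h(\ell)-\CC_\infty(\ell)|+\norm{\Pi U_h-Z_\infty}_{H^1}^2=O(h).
\]
\end{corollary}

\begin{proof}
Lemma~\ref{lem:interp} gives $\CC_h\ge2\ell(\Pi U_h^I)-a_h(U_h^I)\ge\CC_\infty-O(h)$. The factor in \eqref{eq:cA} is $1+O(h)$. This yields $\CC_h\le\CC_\infty+O(h)$ and, as in \eqref{eq:id}, the bound on the error.
\end{proof}

\subsection{Loss of Stability on Isothermic Shells}

\begin{theorem}\label{thm:iso}
Let the shell be free and umbilic-free, and let $\eta=0<\alpha$. The estimate $\norm u_{H^1}^2\lesssim_*a_h(U)$ holds on $V_h$ for all small $h$ if and only if $\G$ is not isothermic. If $\G$ is isothermic, there is a smooth force load with
\[
\CC_h(\ell)\ge\frac{c\,t^2}{(1+\alpha_h)h^2+\eta_h}\to\infty .
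\]
\end{theorem}

\begin{proof}
If $\G$ is not isothermic, stability follows from \eqref{eq:cB} and Lemma~\ref{lem:coer}.

Otherwise, Lemma~\ref{lem:mech} provides smooth fields $u,\psi,s$ with $u$ not rigid. After subtracting a rigid motion, $U=(u,\psi+sn)$ lies in $V$ and satisfies $\eps=\sigma=\kappa=0$. Lemma~\ref{lem:interp} gives
\[
a_h(U_h^I)\lesssim t^{-2}\big((1+\alpha_h)h^2+\eta_h\big).
\]
For the load with force density $u$ we have $\ell(\Pi U_h^I)\to\norm u^2>0$.
\end{proof}

For the classical element, with $\eta_h=0$ and constant $\alpha_h$, the computed compliance therefore grows at least like $h^{-2}$, although the exact one is finite.

\subsection{Exactly Solved Folded Plates}
We now keep the polyhedron but drop the finite elements. Let $\G_D=\partial\G$, $R_h=I$ and $\alpha_h=\eta_h=0$. Then $a_h$ is defined on all of $V$ and is the energy of Reissner--Mindlin plates joined rigidly along the edges of $\G_h$. For a force density $f\in L^2(\G)^3$ we set
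\[
\CC_h^{\mathrm{fold}}(f)=\sup_{U\in V}\big(2(f,u)-a_h(U)\big).
\]

Let $V_\diamond$ consist of the pairs with $u\in H_0^1(\G)^3$ and $\varphi$ tangential with $J\varphi\in H_0(\dv,\G)$. Smooth compactly supported pairs are dense in this space. Recall that $\tr\rho=\dv_\G(J\varphi)$, and define
\[
a_\diamond(u,\varphi)=t^{-2}\big(\norm\eps_M^2+k\norm\sigma^2\big)+(\tfrac12+\gamma)\norm{\tr\rho}^2,
\]
with compliance $\CC_\diamond(f)$ on $V_\diamond$. On $\Vt$ we have $a_\diamond=a_\infty-\norm{\rho^\circ}^2$, where $\rho^\circ$ is the traceless part of $\rho$.

\begin{lemma}[The trace model]\label{lem:trace}
On $V_\diamond$ we have $\norm u_{H^1}+\norm\varphi\lesssim_*a_\diamond(u,\varphi)^{1/2}$. Moreover, $\CC_\diamond(f)>\CC_\infty(f)$ for some $f$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:trace}.
\end{proof}

\begin{theorem}\label{thm:fold}
Assume that no two facets with a common edge are coplanar. Then $\CC_h^{\mathrm{fold}}(f)\to\CC_\diamond(f)$ for every $f\in L^2(\G)^3$.
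\end{theorem}

\begin{proof}
For the upper bound, let $U=(u,\theta)\in V$. We define a tangential field $\varphi$ on $\G$ by $\varphi\cdot dX=\theta\cdot dX_h$. The exterior derivative of this one-form is $\sum_id\theta_i\wedge dX_{h,i}\in L^2$, also after extension by zero. Hence $(u,\varphi)\in V_\diamond$, and
\[
\dv_\G(J\varphi)\,dA=\tr\kappa_h\,dA_h,\qquad|J\varphi-J_h\theta|\lesssim h|\varphi| ,
\]
where $dA$ and $dA_h$ are the area elements. Since $|\kappa_h|^2\ge\frac12(\tr\kappa_h)^2$, we find
\[
a_\diamond(u,\varphi)^{1/2}\le(1+Ch)\,a_h(U)^{1/2}+C_*h(\norm{Du}+\norm\varphi).
\]
Lemma~\ref{lem:trace} absorbs the last term, so $\CC_h^{\mathrm{fold}}\le(1+C_*h)\CC_\diamond$.

For the lower bound, let $(u,\varphi)$ be smooth with compact support. Define a facetwise tangential field $\varphi_h$ by requiring that $\varphi_h\cdot dX_h$ is the Whitney edge interpolant of $\varphi\cdot dX$ on $\Omega$. Its component along each edge is single-valued.

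On each facet $D_h\varphi_h$ is a multiple of $J_h$, so $J_hD_h\varphi_h$ is a multiple of $P_h$. The interpolation commutes with the exterior derivative. Thus $\varphi_h\to\varphi$ and $\tr(J_hD_h\varphi_h)\to\dv_\G(J\varphi)$ uniformly. Evaluating $a_h$ facet by facet, we get
\[
a_h(u,\varphi_h)\to a_\diamond(u,\varphi).
\]

It remains to approximate this energy within $V$, for fixed small $h$. Points have zero $H^1$-capacity, so there are Lipschitz functions $0\le\chi_j\le1$ that vanish near all vertices and tend to $1$ in $H^1$. On an edge $T\cap T'$, the jump of $\chi_j\varphi_h$ is orthogonal to the edge. Since the facet normals $n_T,n_{T'}$ are independent, we can write
\[
\chi_j\varphi_h|_T-\chi_j\varphi_h|_{T'}=r_{T'}n_{T'}-r_Tn_T
\]
with Lipschitz coefficients that vanish near the endpoints. On boundary edges, where $\varphi_h=0$, we set $r_T=0$. We extend each $r_T$ from $\partial T$ to a Lipschitz function on $T$.

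The field $\theta_j=\chi_j\varphi_h+r_Tn_T$ is then continuous, and $(u,\theta_j)\in V$. The energy depends on $\theta_j$ only through $P_h\theta_j=\chi_j\varphi_h$. Hence $a_h(u,\theta_j)\to a_h(u,\varphi_h)$ as $j\to\infty$. This shows $\liminf\CC_h^{\mathrm{fold}}\ge2(f,u)-a_\diamond(u,\varphi)$, and density completes the proof.
\end{proof}

\section{Examples and Sharpness}
The load in Theorem~\ref{thm:defect} depends on $t$. On bending-dominated shells a fixed load can show the same error.

\begin{example}[Cylindrical strips]
Let $X(x,y)=e_r+xe_3$, with $e_r=(\cos y,\sin y,0)$ and $e_y=\partial_ye_r$. For a smooth function $p(y)$ set
\[
u=x(p\,e_y-p'e_r)-\Big(\int_0^yp\Big)e_3,\qquad
\psi=-p\,e_r-p'e_y+x(p+p'')e_3 .
\]
Then $du=\psi\times dX$. The pair $Z=(u,P\psi)$ therefore has $\eps=\sigma=0$, and $|\rho:S|=|p+p''|$.

For constant $p\ne0$ we obtain the Saint-Venant torsion of an open tube. This is the mechanism of Theorem~\ref{thm:iso}. With $\eta=0$, the computed torsional stiffness tends to zero under refinement.

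For $p=y^3$ the strip is clamped along $y=0$, as is Raasch's hook. The load $a_\infty(Z,\cdot)$ and its exact solution $Z$ do not depend on $t$. By \eqref{eq:ratio}, the limiting relative error is at least $ct^2/(t^2+\eta)$ for all $t$.
\end{example}

On a sphere all models $a_\lambda$ coincide. The next lemma therefore shows that the order of $\vartheta$ in Theorem~\ref{thm:limit} is attained when $\alpha+\eta\ge t^2$.

\begin{lemma}[Spherical shells]\label{lem:sphere}
Let $\G$ lie in the unit sphere, and let $\alpha+\eta<\infty$. There is a shape-regular, quasi-uniform mesh sequence such that, for every $t\in(0,1]$, some smooth load satisfies
\[
\liminf_{h\to0}e_h(\ell)\ge c\,\frac{t^2}{t^2+\alpha+\eta}.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:sphere}.
\end{proof}

\appendix
\section{Remaining Proofs}

\subsection{Proof of Lemma \ref{lem:trace}}\label{app:trace}
\begin{proof}
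Write $u=v+wn$. As $w\in H_0^1(\G)$, the last identity in \eqref{eq:split} gives
\[
\norm{\nabla_\G w}^2=(\sigma-Wv,\nabla_\G w)-(\tr\rho,w).
\]
With \eqref{eq:korn} and \eqref{eq:split} we obtain $\norm u_{H^1}+\norm\varphi\lesssim_*a_\diamond^{1/2}+\norm u$. By the compactness argument of Lemma~\ref{lem:coer}, it suffices to show that $a_\diamond(u,\varphi)=0$ implies $u=0$.

We extend such a pair by zero to a slightly larger connected surface. There we still have $\eps=\sigma=0$ and $\tr\rho=0$. By the local statement in Lemma~\ref{lem:mech}(a), $A=D\psi$ is tangential and traceless. It is symmetric because $\tr(JA)=0$. In a conformal coordinate $z$ this means
\[
d\psi=qX_{\bar z}\,dz+\bar qX_z\,d\bar z
\]
for a distribution $q$. Closedness reads $(qX_{\bar z})_{\bar z}=(\bar qX_z)_z$. We take the bilinear product with $X_z$ and use that $X_z\cdot X_z=0$ and that $X_{z\bar z}$ is normal. This gives $(q\,X_z\cdot X_{\bar z})_{\bar z}=0$. By Weyl's lemma, $q\,X_z\cdot X_{\bar z}$ is holomorphic. Since $A$ vanishes on an open set, it vanishes everywhere. Hence $\psi=0$ and $u=0$.

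For the second assertion, note that $\CC_\diamond(f)\ge\CC_\infty(f)+\norm{\rho^\circ(Z_\infty)}^2$. Suppose that $\rho^\circ(Z_\infty)=0$ for all $f\in L^2$, and thus by density for all $f\in H^{-1}$. Then $\rho^\circ(u,\varphi)=0$ for every $u\in H_0^1(\G)^3$, where $\varphi$ minimizes $a_\infty(u,\cdot)$.

Take $u=wn$ with $0\neq w\in C_c^\infty(\G)$. Then $\omega=0$, so $J\varphi$ is a conformal Killing field with zero boundary values. Its extension by zero is holomorphic, and therefore $\varphi=0$ and $\rho=0$. Minimality in $\varphi$ now forces $\nabla_\G w=\sigma=0$, which is a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{lem:sphere}}\label{app:sphere}
\begin{proof}
We take $n=X$. Start with a triangulation that contains a triangle $K_0$ which is not equilateral in the metric induced by $X$ at some interior point $x_0\in K_0$. Refine uniformly by joining edge midpoints, and finally split each triangle $K$ into three at its barycenter $x_K$.

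For $K\subset K_0$, let $x_i$ be its vertices, $\beta_i$ its barycentric coordinates, and $b_K=3\min_i\beta_i$ the hat function of $x_K$. Let $X_K$ be the affine interpolant of $X$ on $K$, with unit normal $N_K$. On $K$ we have $X_h=X_K+b_Kv_K$, where $v_K=X(x_K)-X_K(x_K)=O(h^2)$. Taylor expansion gives
\begin{align*}
p_K:=v_K\cdot N_K&=\tfrac16\sum_i|\nabla X(x_K)(x_i-x_K)|^2+O(h^3),\\
n_h&=N_K-p_K\nabla_\G b_K+O(h^2).
\end{align*}
Consequently, the rotation field $b_KN_K$ has the bending strain
\[
\kappa_h=\sym\big((n_h\times N_K)\otimes\nabla_{\G_h}b_K\big)=p_K\sym(J\nabla_\G b_K\otimes\nabla_\G b_K)+O(h).
\]
This is bounded, and its mean over $K$ is
\[
3p_K\sym\Big(J\sum_i\nabla_\G\beta_i\otimes\nabla_\G\beta_i\Big)(x_K)+O(h).
\]

The leading term is invariant under scaling and point reflection of $K$. The mean therefore equals $m(x_K)+O(h)$ for a smooth traceless field $m$ on $K_0$ that does not depend on $h$. The tensor $\sum_i\nabla_\G\beta_i\otimes\nabla_\G\beta_i$ is isotropic only for equilateral triangles, so $m(x_0)\neq0$.

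Take $Z=(u,\varphi)$ from Lemma~\ref{lem:test} for this $m$, and let $\ell=a_\infty(Z,\cdot)$. Let $U_h^I$ be the interpolant of $(u,\varphi+\omega n)$ from Lemma~\ref{lem:interp}. For $\tau>0$ set
\[
\theta_h'=-\tau\sum_{K\subset K_0}(\rho:m)(x_K)\,b_KN_K,\qquad U_h'=U_h^I+(0,\theta_h').
\]
Both $P\theta_h'$ and $P_h\theta_h'$ are $O(h)$. Thus $\theta_h'$ changes neither the shear energy nor the work of the load in the limit. The mixed terms in the drilling energies also tend to zero, since $\delta_h(U_h^I)=O(h)$ and $d_h(\theta_h^I)=O(h^2)$. The mixed bending term tends to $-2\tau\norm{\rho:m}^2$. Hence
\[
\limsup_{h\to0}a_h(U_h')\le a_\infty(Z)-\Big(2\tau-C\tau^2\Big(1+\frac{\alpha+\eta}{t^2}\Big)\Big)\norm{\rho:m}^2 .
\]
We optimize in $\tau$ and use Lemma~\ref{lem:test}. The assertion follows from $\CC_h\ge\ell(\Pi U_h')^2/a_h(U_h')$ and $\ell(\Pi U_h')\to a_\infty(Z)=\CC_\infty$.
\end{proof}

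\end{document}
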